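# The Narayana polynomials are eventually infinitely $q$-log-convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\mathcal La)_n=a_{n-1}a_{n+1}-a_n^2$ and $W_n(q)=\sum_j\binom nj^2q^j$. Chen, Tang, Wang and Yang proved that $\mathcal LW$ has nonnegative coefficients, and Zhu proved the same for $\mathcal L^2W$ and $\mathcal L^3W$. We treat all iterates at once: there is a constant $N$, independent of $k$, such that $(\mathcal L^kW)_n$ has nonnegative coefficients for every $n\ge N$ and every $k$ for which it is defined. In particular, $(W_n)_{n\ge N}$ is infinitely $q$-log-convex. The same holds for the Narayana polynomials of type A and for their ultraspherical interpolation. We also show that coefficientwise Hankel total positivity does not imply positivity of the fourth iterate.

## 1. Introduction

For a sequence of polynomials $(a_n(q))_{n\ge0}$, put
$$(\mathcal La)_n=a_{n-1}a_{n+1}-a_n^2 .$$
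Thus $(\mathcal L^ka)_n$ is defined exactly when $n\ge k$. Following Chen [2], the sequence is *$r$-$q$-log-convex* if $\mathcal L^ka$ has nonnegative coefficients for all $k\le r$. It is *infinitely $q$-log-convex* if this holds for every $r$.

Fix $\theta\ge0$ and put $\alpha=\theta-\frac12$. Let $\omega$ be the probability measure on $[-1,1]$ with density proportional to $(1-w^2)^\alpha$. We study
$$P_n(q)=\int(1+q+2\sqrt q\,w)^n\,d\omega(w)=\sum_{j=0}^n\binom nj\frac{(\theta+1)_n}{(\theta+1)_j(\theta+1)_{n-j}}\,q^j ;$$
see [11, §3] for this identity. For $\theta=0$ these are the type B Narayana polynomials $W_n$. For $\theta=1$ they are the type A Narayana polynomials.

### Previous results

- Liu and Wang [7] conjectured $q$-log-convexity in both types. It was proved by Chen, Tang, Wang and Yang [3] in type B, and by Chen, Wang and Yang [4] in type A.
- Zhu [12] proved that $(W_n)$ is strongly $q$-log-convex. Sokal and, independently, Wang and Zhu [10] proved that it is *coefficientwise Hankel totally positive*: all minors of $(W_{i+j})$ have nonnegative coefficients (see also [6]). Zeng [11] recently extended this to all $\theta\ge0$.
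- Zhu [13] proved that coefficientwise Hankel total positivity of order four implies $3$-$q$-log-convexity. Hence $(P_n)$ is $3$-$q$-log-convex.
- For each fixed *number* $q\ge0$, all iterates are nonnegative, because $\mathcal L$ preserves Stieltjes moment sequences [10]. This does not determine the signs of the coefficients.

To my knowledge, coefficientwise positivity was not known for any iterate beyond the third, even for large $n$.

### New results

**Theorem 1.** *For every $\theta\ge0$ there is $N=N(\theta)$ with the following property. For all $n\ge N$ and all $1\le k\le n$, the coefficient of $q^j$ in $(\mathcal L^kP)_n$ is strictly positive if*
$$2^k-1\le j\le 2^k(n-1)+1,$$
*and is zero otherwise.*

In particular, for $W_n$ and for every other member of the family:

1. The sequence $(P_n)_{n\ge N}$ is infinitely $q$-log-convex.
2. For every $k\ge N$, the entire sequence $\mathcal L^kP$ has nonnegative coefficients.
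3. In the whole array $\{(\mathcal L^kP)_n:0\le k\le n\}$, at most finitely many polynomials have a negative coefficient.

The threshold does not depend on $k$, in contrast with the usual notion of asymptotic $r$-log-convexity [5]. By the earlier results, any exception has $4\le k\le n<N$. I do not compute $N$, and I do not prove that this finite set of exceptions is empty.

Proposition 6 shows that Hankel total positivity alone cannot give even the fourth iterate. Our proof is analytic. We write $\mathcal L^kP$ as an integral over a binary tree (§2), prove estimates that are uniform in its depth (§§3–4), and treat three ranges of coefficients (§§5–7).

**Conventions.** Throughout, $1\le k\le n$, $m=2^k$ and $A(q)=(\mathcal L^kP)_n$. Positive constants $c,C$ may change from line to line. They may depend on $\theta$ and on parameters already fixed, but never on $k$, $n$ or the index of a coefficient. The phrase "$n$ large" and the notation $o(\cdot)$ are uniform in the same sense. We write $\mathrm i=\sqrt{-1}$.

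## 2. Integral formulas

A *node* is a dyadic interval $v\subseteq\{1,\dots,m\}$ with $|v|\ge2$. Its two halves are denoted $v',v''$. There are $m-1$ nodes, and $\sum_v|v|=km$. Put
$$e_v=\mathbf 1_{v'}-\mathbf 1_{v''},\qquad h_v(w)=e_v\cdot w,\qquad S(w)=\sum_iw_i .$$
The vectors $e_v$ and $(1,\dots,1)$ form an orthogonal basis of $\mathbb R^m$. The Cauchy–Schwarz and Bessel inequalities give
$$\sum_v|h_v(w)|\le m\sqrt k\le m\sqrt n\qquad(w\in[-1,1]^m).\tag{1}$$

Write $x_v=\prod_{i\in v}x_i$, and define
$$F(x)=\prod_ix_i^{\,n-k}\prod_v(x_{v'}-x_{v''})^2 .$$
This polynomial is homogeneous of degree $mn$ and has degree $n+k\le2n$ in each variable. For positive $x$,
$$F(x)=\prod_ix_i^{\,n}\prod_v4\sinh^2\!\big(h_v(\log x)/2\big).\tag{2}$$

If $a_n=\int X^{n-k}d\nu$, then
$$(\mathcal La)_n=\tfrac12\iint(XX')^{n-k-1}(X-X')^2\,d\nu\,d\nu .$$
Iterating this classical identity gives
$$A(t^2)=2^{1-m}\int F\big((1+t^2+2tw_i)_{i\le m}\big)\,d\omega^{m}(w).\tag{3}$$

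Let $\mathbb P$ be the probability measure proportional to $\prod_vh_v^2\,d\omega^m$, and let $\mathbb E$ be its expectation.

**Lemma 2.** *If $\nu$ is a nonzero finite absolutely continuous measure on a bounded interval, then $\int\prod_vh_v^2\,d\nu^m\ge c_\nu^m$ for some $c_\nu>0$. Consequently, for each $\tau\in(0,1)$,*
$$\mathbb P\big(S\ge(1-\tau)m\big)\ge c_\tau^m.\tag{4}$$

*Proof.* After truncating the density and normalizing, we may assume that $\nu$ is a probability measure with bounded density. Integrating first in one variable shows that $\int\log|h_v|\,d\nu^m\ge-C$. Jensen's inequality gives the first claim. For (4), restrict $\omega$ to $[1-\tau,1]$, and bound the normalizing constant of $\mathbb P$ by $\prod_v|v|^2\le16^m$. ∎

We next use the substitution behind the classical Mehler–Dirichlet integral. For $|t|<1$ put
$$\xi=\log\frac{1+t}{1-t},\qquad s(z)=\frac{\sinh(z/2)}{z/2},$$
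$$g(t,w)=\Big(\frac{(1-t^2)\xi}{2t}\Big)^{2\alpha+1}\big[s(\xi(1+w))\,s(\xi(1-w))\big]^\alpha .$$
The Taylor coefficients of $\xi$ are nonnegative, and
$$s(z)^2=\sum_{r\ge0}\frac{2z^{2r}}{(2r+2)!},\qquad |s(z)|^2\le e^{|z|}.\tag{5}$$
Since $|\operatorname{Im}\xi|<\pi/2$, the function $\log g$ is holomorphic in $|t|<1$. It is even in $t$ and in $w$. It is $O(|t|^2)$ on compact subsets of the disc, uniformly for $w\in[-1,1]$.

For $0<t<1$, the variable $x=1+t^2+2tw$ has density proportional to
$$(2t)^{-2\alpha-1}\big[((1+t)^2-x)(x-(1-t)^2)\big]^\alpha .$$
Introduce a new coordinate $w\in[-1,1]$ by $x=(1-t^2)e^{\xi w}$. The expression in square brackets becomes
$$(1-t^2)^2e^{\xi w}\xi^2(1-w^2)\,s(\xi(1+w))\,s(\xi(1-w)).$$
So the law of $x$ becomes $e^{(\alpha+1)\xi w}g(t,w)\,d\omega(w)$.

Insert this in (3), use (2), and symmetrize under $w\mapsto-w$. We obtain
$$A(q)=q^{m-1}\sum_{j\ge0}A_jq^j,\qquad A_0>0,\qquad \frac{A_j}{A_0}=\mathbb E\,[t^{2j}]\Psi_w(t),\tag{6}$$
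where
$$\Psi_w(t)=e^{(n+\alpha+1)|S|\xi}\,(1-t^2)^{mn}\Big(\frac{\xi}{2t}\Big)^{2m-2}\prod_ig(t,w_i)\prod_vs(\xi h_v)^2 .$$

Since $P_n(q)=q^nP_n(1/q)$, we have $A(q)=q^{mn}A(1/q)$. It therefore suffices to prove that $A_j>0$ whenever $j+m-1\le mn/2$.

## 3. Two saddle-point estimates

**Lemma 3.** *Let $a,\delta>0$ with $a\delta^2\ge100$. Let $\varphi,G$ be holomorphic in $|z|<3\delta$ and real on the real axis, with*
$$|\varphi(z)-az^2/2|\le a\delta^2/100 .$$
*Let $x_*$ minimize $\varphi$ on $[-\delta,\delta]$, and put $\mathcal I=\int_{-\delta}^\delta e^{\varphi(\mathrm iy)}G(\mathrm iy)\,dy$, which is real.*

*(a) We have $|\mathcal I|\le4\delta\,e^{\varphi(x_*)}\sup|G|$.*

*(b) Suppose that $G(x_*)\ge0$ and $|G(z)-G(x_*)|\le G(x_*)\big(e^{\sqrt a|z-x_*|/10}-1\big)$ throughout the disc. Then $\mathcal I\ge a^{-1/2}e^{\varphi(x_*)}G(x_*)$.*

*Proof.* For $|z|<2\delta$, Cauchy's estimates give $|\varphi'-az|\le a\delta/100$ and $|\varphi''-a|\le a/50$. Hence $\varphi'(x_*)=0$ and $|x_*|\le\delta/100$. Move the path to the vertical segment through $x_*$, adding two horizontal segments.

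On the horizontal segments, $\operatorname{Re}\varphi-\varphi(x_*)\le-a\delta^2/3$. On the vertical segment,
$$|\varphi(x_*+\mathrm iy)-\varphi(x_*)+ay^2/2|\le ay^2/20 .$$
This proves (a).

For (b) we may assume $G(x_*)>0$ and divide by $e^{\varphi(x_*)}G(x_*)$. Since $\sqrt a|y|/10\le(ay^2+1)/20$, the vertical integrand differs from $e^{-ay^2/2}$ by at most
$$e^{1/20}e^{-2ay^2/5}-e^{-ay^2/2}.$$
The integral of this bound is less than $0.18\sqrt{2\pi/a}$. So the vertical integral is at least $(0.99-0.18)\sqrt{2\pi/a}\ge2a^{-1/2}$. With $T=\delta\sqrt a\ge10$, the horizontal segments contribute at most $2Te^{-T^2/3+T/5}a^{-1/2}<a^{-1/2}$. ∎

**Lemma 4.** *There are absolute constants $c,C>0$ with the following property. Let $b\ge0$. Let $E$ be holomorphic on $|t|\le\rho$ and real on the real axis, with $|E(t)|\le B|t|^2$. Then for integers $1\le d\le B\rho^2$,*
$$[t^{2d}]e^{bt+E(t)}\ge(cb/d)^{2d}-(CB/d)^d .$$

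*Proof.* Let $D$ be a large absolute constant. Suppose first that $b^2\ge DBd$, and put $t=(2d/b)e^z$. For $\operatorname{Re}z\le1$ we have $|t|\le\rho$ and $|E|\le\varepsilon d$, where $\varepsilon=4e^2/D$. The coefficient equals
$$\Big(\frac{eb}{2d}\Big)^{2d}\frac1{2\pi}\int_{-\pi}^\pi e^{\varphi(\mathrm iy)}dy,\qquad\varphi(z)=2d(e^z-1-z)+E(t).$$
Fix a small absolute $\delta$, and take $\varepsilon\le\delta^2/100$. For $d$ at least an absolute constant $d_0$, apply Lemma 3 with $a=2d$ and $G=1$. The integral is at least
$$(2d)^{-1/2}e^{-\varepsilon d}-2\pi e^{\varepsilon d-2d(1-\cos\delta)}\ge c^d .$$
For each $d<d_0$, the integral is positive when $E=0$, and $E$ changes it by at most $2\pi(e^{\varepsilon d_0}-1)$. For large $D$, the coefficient is therefore at least $(cb/d)^{2d}$ for every $d$.

If $b^2<DBd$, Cauchy's estimate on $|t|=\sqrt{d/B}$ bounds the modulus of the coefficient by $(e^{\sqrt D+1}B/d)^d$. Also $(cb/d)^{2d}\le(c^2DB/d)^d$. The claim follows for large $C$. ∎

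## 4. A moment inequality uniform in the depth

Put $C_0=1+e^{32}$. Fix a power of two $M\ge8$ such that
$$\gamma:=M(\alpha+3)-3\ge32C_0 .$$
Define polynomials $\Phi_l(w)\ge0$ by
$$\Phi=\prod_{|v|>M}s(\xi h_v)^2=\sum_{l\ge0}\Phi_l\,\xi^{2l}.$$

**Proposition 5.** *If $1\le d\le m/(8M)$ and $0\le l\le m/(8M)$, then*
$$\mathbb E[\Phi_lS^{2d}]\ge\Big(\frac{c\,dm}{1+kl/m}\Big)^d\,\mathbb E\Phi_l .$$

The proof is a Cramér–Rao argument, based on the invariance of every $h_v$ under translation by $(1,\dots,1)$. The main task is to control the boundary of the cube.

*Proof.* **Step 0: passing to blocks.** Let $f$ be the density of $u=S/M$ under $\mathbb P$ for the tree with $M$ leaves. We claim that
$$f(u)=(1-u^2)^\gamma e^{\psi(u)},\qquad\psi\in C^2[-1,1].\tag{7}$$

The Fourier transform of $f$ is a finite linear combination of products of $M$ integrals $\int w^re^{\mathrm i\zeta w/M}d\omega$, each of which is $O(|\zeta|^{-1/2})$. Hence $f\in C^2$. Integration over the slice $S=Mu$ shows that $f>0$ on $(-1,1)$.

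Near $u=1$, substitute $w_i=1-M(1-u)y_i$, with $y$ in the standard simplex. Up to a constant, $f(u)$ equals
$$(1-u)^\gamma\int\prod_vh_v(y)^2\prod_iy_i^\alpha\big(2-M(1-u)y_i\big)^\alpha\,dy .$$
The integral is analytic and positive near $u=1$. Since $f$ is even, (7) follows.

Put $p=m/M\ge8$, and let $u_1,\dots,u_p$ be the averages of $w$ over consecutive blocks of length $M$. For the rest of this proof, nodes belong to the tree with $p$ leaves. Write $H_v=e_v\cdot u$ and $\Sigma=\sum u_i=S/M$. The density of $u$ is proportional to $\prod H_v^2\prod f(u_i)$. After dropping a common factor $M^{2l}$, (5) gives
$$\Phi_l=\sum_{|\mathbf r|=l}\pi_{\mathbf r},\qquad\pi_{\mathbf r}=\prod_v\frac{2H_v^{2r_v}}{(2r_v+2)!}.$$

For $0\le l,d\le p/8$ put
$$\Omega=\Sigma^{2d}\Phi_l\prod_vH_v^2,\qquad Z_{l,d}=\int\Omega\prod_if(u_i)\,du .$$
Quantities with a negative index are zero. Let $\langle\cdot\rangle$ denote expectation for the density $\Omega\prod f(u_i)/Z_{l,d}$. Finally, put
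$$V=-\log f,\qquad Q_i=\frac{4\gamma}{(1-u_i^2)^2}+\|\psi''\|_\infty,\qquad Q_v=\sum_{i\in v}Q_i,\qquad Q=\sum_iQ_i .$$
Then $V''(u_i)\le Q_i$. By (7), the integrations by parts below have no boundary terms.

**Step 1: we show that**
$$Z_{l-1,d}\le C\,(l/p)\,Z_{l,d}.\tag{8}$$

Let $l\ge1$, $|\mathbf r|=l-1$ and $\Pi=\Sigma^{2d}\pi_{\mathbf r}\prod H_v^2$. This is a monomial of degree at most $3p$, with even exponents, in the coordinates $\Sigma,H_v$. Let $u^*$ maximize it on $[-1,1]^p$.

Tree automorphisms and $u\mapsto-u$ permute the $2^p$ orthants of these coordinates transitively. So each orthant meets $[-\frac12,\frac12]^p$ in volume $2^{-p}$. For $u'$ in this smaller cube and in a closed orthant containing $u^*$, the point $u=(u^*+u')/2$ lies in $[-\frac34,\frac34]^p$ and satisfies $\Pi(u)\ge2^{-3p}\Pi(u^*)$. Therefore
$$\int\Pi\prod f(u_i)\,du\ge c^p\max\Pi .$$

Let $\mathcal B$ be the set on which at least $p/4$ of the $p/2$ nodes of size two have $|H_v|<\varepsilon$. Its measure under $\prod f(u_i)\,du$ is at most $2^{p/2}(C\varepsilon)^{p/4}$. For a small fixed $\varepsilon$, it thus carries at most half the integral of each $\Pi$, and hence at most half of $Z_{l-1,d}$.

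Outside $\mathcal B$, for each $\mathbf r$ with $|\mathbf r|=l-1$, at least $p/8$ nodes have $r_v=0$ and $|H_v|\ge\varepsilon$. Hence, outside $\mathcal B$,
$$l\Phi_l=\sum_{|\mathbf r|=l}\sum_vr_v\pi_{\mathbf r}\ \ge\sum_{|\mathbf r|=l-1}\pi_{\mathbf r}\sum_{v:\,r_v=0}\frac{H_v^2}{12}\ \ge\ \frac{p\varepsilon^2}{96}\,\Phi_{l-1}.$$
This proves (8).

**Step 2: for every node $v$,**
$$\big\langle|v|^2/H_v^2\big\rangle\le C_0\langle Q_v\rangle.\tag{9}$$

Restrict to a line $u=u^0+ye_v$ with $H_v(u^0)=0$. On it $H_v=|v|y$, while $\Sigma$ and the other $H$-coordinates are constant. Thus $\Omega=y^2\Upsilon(y)$, where $\Upsilon\ge0$ is even and nondecreasing in $|y|$. Put $f_*(y)=\prod f(u_i)$, extended by zero outside the cube. It suffices to prove
$$\int\Upsilon f_*\,dy\le C_0\int y^2Q_v\Upsilon f_*\,dy.\tag{10}$$

Let $b$ be the supremum of $|y|$ over the points where $f_*>0$ and $y^2Q_v<1$. If there are no such points, or if $b=0$, then (10) is immediate.

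Otherwise choose such a point $y_0$ with $|y_0|>b/2$. Then $Q_v(y_0)<4/b^2$, so at $y_0$ we have $1-u_i^2>\sqrt\gamma\,b\ge16b$ for all $i\in v$. For $|y|\le3b$, these coordinates move by at most $4b$. They therefore stay in $(-1,1)$, and each $1-u_i^2$ keeps at least half its value. Consequently
$$(\log f_*)''\ge-Q_v\ge-16/b^2\qquad\text{on }[-3b,3b].$$
For $|y|\le b$ this gives
$$f_*(y)\le e^{32}\sqrt{f_*(y-2b)f_*(y+2b)}\le\tfrac12e^{32}\big(f_*(y-2b)+f_*(y+2b)\big).$$
Also $\Upsilon(y)\le\Upsilon(y\pm2b)$ for such $y$. Hence
$$\int_{|y|\le b}\Upsilon f_*\,dy\le e^{32}\int_{|y|>b}\Upsilon f_*\,dy .$$
Since $y^2Q_v\ge1$ wherever $|y|>b$ and $f_*>0$, (10) follows.

**Step 3: a bound for $\langle Q\rangle$.** Let $\chi(u)=u/(1-u^2)$. Integration by parts gives
$$\langle(\chi V'-\chi')(u_i)\rangle=\langle\chi(u_i)\,\partial_i\log\Omega\rangle .$$
We have
$$\chi V'-\chi'=\frac{2\gamma-2}{(1-u^2)^2}-\frac{2\gamma-1+u\psi'}{1-u^2}\ge\frac{3\gamma}{2(1-u^2)^2}-C,$$
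and, for real $X$,
$$\chi X\le\frac{\gamma}{2(1-u^2)^2}+\frac{X^2}{2\gamma}.$$
Summing over $i$ gives
$$\langle Q\rangle\le Cp+\frac2\gamma\big\langle|\nabla\log\Omega|^2\big\rangle.\tag{11}$$

Let $\partial_v$ denote the derivative in the coordinate $H_v$. By orthogonality,
$$|\nabla\log\Omega|^2=\frac{4d^2p}{\Sigma^2}+\sum_v|v|\Big(\frac2{H_v}+\frac{\partial_v\Phi_l}{\Phi_l}\Big)^2 .$$
Since $\sum_{v\ni i}1/|v|<1$, (9) gives $\sum_v|v|\langle H_v^{-2}\rangle\le C_0\langle Q\rangle$. By Cauchy–Schwarz and $4r^2\le(2r+1)(2r+2)$,
$$(\partial_v\Phi_l)^2\le\Phi_l\sum_{|\mathbf r|=l}\frac{4r_v^2\pi_{\mathbf r}}{H_v^2}\le\Phi_l\Phi_{l-1}.$$
Using $\sum_v|v|\le kp$ and (8), we obtain
$$\big\langle|\nabla\log\Omega|^2\big\rangle\le4d^2p\,\frac{Z_{l,d-1}}{Z_{l,d}}+8C_0\langle Q\rangle+Ckl .$$
Insert this in (11). Since $16C_0/\gamma\le\frac12$, there is a constant $C_*$ with
$$\frac{\langle Q\rangle}p\le C_*\Big(1+\frac{kl}p\Big)+\frac{16d^2}\gamma\,\frac{Z_{l,d-1}}{Z_{l,d}}.\tag{12}$$

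**Step 4: induction on $d$.** Put $I=2C_*(1+kl/p)$. We prove
$$(2d-1)\,p\,Z_{l,d-1}\le I\,Z_{l,d}.\tag{13}$$
This is trivial for $d=0$. If it holds for some $d\le p/8$, then (12) gives $\langle Q\rangle\le pI$.

Let $T=\sum V'(u_i)$. The next integrals are against $\Phi_l\prod H_v^2\prod f(u_i)\,du$. The operator $\sum\partial_i$ kills every $H_v$ and sends $\Sigma$ to $p$. Integration by parts therefore gives
$$\int T\Sigma^{2d+1}=(2d+1)pZ_{l,d},$$
$$\int T^2\Sigma^{2d}=\int\Sigma^{2d}\sum_iV''(u_i)+2d(2d-1)p^2Z_{l,d-1}\le(2d+1)pIZ_{l,d}.$$
By Cauchy–Schwarz,
$$\big((2d+1)pZ_{l,d}\big)^2\le Z_{l,d+1}\cdot(2d+1)pIZ_{l,d},$$
which is (13) for $d+1$.

Multiplying the inequalities (13) gives
$$Z_{l,d}\ge(2d-1)!!\,(p/I)^dZ_{l,0}\ge\big(dp/(eI)\big)^dZ_{l,0}.$$
Since $M$ is fixed, this proves the proposition. ∎

## 5. The low coefficients

**Claim A.** *There is $\beta_0>0$ such that $A_j>0$ for $0\le j\le\beta_0mn$ and $n$ large.*

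*Proof.* On $|t|\le1/(2M)$ we can write
$$\Psi_w=\Phi\,e^{bt+E(t)},\qquad b=2(n+\alpha+1)|S|,\qquad|E(t)|\le Cmn|t|^2 .$$
Take $C\ge4M^2$, and put $K_d=[t^{2d}]e^{bt+E(t)}$. Then $K_0=1$, and Lemma 4 gives a constant $C_1$ with
$$K_d\ge\Big(\frac{cn|S|}d\Big)^{2d}-\Big(\frac{C_1mn}d\Big)^d\qquad(1\le d\le mn).\tag{14}$$

*The range $j\le\delta_1m$.* Here $\delta_1\le1/(8M)$ is to be chosen. By (6),
$$\frac{A_j}{A_0}=\sum_{l+d\le j}\big([t^{2j-2d}]\xi^{2l}\big)\,\mathbb E[\Phi_lK_d].$$
The coefficients in parentheses are nonnegative, and the one with $(l,d)=(0,j)$ equals $1$. The terms with $d=0$ are nonnegative. For $d\ge1$, (14), Proposition 5 and $k\le n$ give
$$\mathbb E[\Phi_lK_d]\ge\mathbb E\Phi_l\cdot\Big(\frac{mn}d\Big)^d\Big[\Big(\frac{cn}{1+\delta_1n}\Big)^d-C_1^d\Big],$$
with $c$ independent of $\delta_1$. Fix $\delta_1<c/(2C_1)$. The right side is then positive for large $n$, so $A_j>0$.

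*The range $\delta_1m<j\le\beta_0mn$.* As a series in $t$, $\Phi$ has nonnegative coefficients and constant term $1$. For $0<r\le\frac12$ we have $\xi(r)\le3r$, so (1) and (5) give $\Phi|_{t=r}\le e^{3rm\sqrt n}$. By (14) and $d^d\ge d!$,
$$\frac{A_j}{A_0}\ge\Big(\frac{cn}j\Big)^{2j}\mathbb ES^{2j}-r^{-2j}\exp\big(3rm\sqrt n+C_1mnr^2\big).$$
By (4) with $\tau=\frac12$, and because $j>\delta_1m$, the first term is at least $(c_1mn/j)^{2j}$ for a constant $c_1>0$. Take $r=3j/(c_1mn)$. The exponent is then
$$j\Big(\frac9{c_1\sqrt n}+\frac{9C_1j}{c_1^2mn}\Big).$$
For a small fixed $\beta_0$ and large $n$, this is at most $j$, and $r\le\frac12$. Hence
$$A_j/A_0\ge(c_1mn/j)^{2j}\big(1-(e/9)^j\big)>0.\qquad∎$$

## 6. The intermediate coefficients

For $0<j\le mn/2$, put
$$r=\frac j{mn-j},\qquad X=(1+r)^{2mn}r^{-2j},\qquad a=\frac{2mnr}{(1+r)^2},\tag{15}$$
$$\phi_r(z)=\log\frac{1+re^z}{1+r}-\frac{rz}{1+r}.$$
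For $t=re^z$ we have $(1+t)^{2mn}t^{-2j}=Xe^{2mn\phi_r(z)}$. Moreover $\phi_r\ge0$ on the real axis, and near $z=0$,
$$2mn\phi_r(z)=az^2/2+O(mn|z|^3).$$

**Claim B.** *For every fixed $\beta_1>0$, we have $A_j>0$ for $\beta_0mn\le j\le(\frac12-\beta_1)mn$ and $n$ large.*

*Proof.* Here $r$ stays in a compact subinterval of $(0,1)$, so $a\asymp mn$. Put $\tau=1-|S|/m\in[0,1]$. Then
$$\Psi_w(t)=(1+t)^{(2-\tau)mn}(1-t)^{\tau mn}B_w(t),$$
$$B_w=e^{(\alpha+1)|S|\xi}\Big(\frac\xi{2t}\Big)^{2m-2}\prod_ig(t,w_i)\prod_vs(\xi h_v)^2 .$$
By (1) and (5), $|B_w|\le e^{Cm\sqrt n}$ on $|t|=r$.

On a compact subset of $\{|t|<1,\ \operatorname{Re}t>0\}$, the variable $\xi$ stays in a compact subset of the right half-plane. There $|\log s(\xi h)|\le C|h|$ for all real $h$. Hence $\log B_w$ is holomorphic in this half-disc, real for real $t$, and $O(m\sqrt n)$ on compact subsets.

We have $\Psi_w(t)t^{-2j}=Xe^{\varphi(z)}$, where
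$$\varphi=2mn\phi_r-\tau mn\xi+\log B_w .$$
Fix a small $\delta>0$. If $\tau$ is small enough and $n$ is large, Lemma 3 applies with $G=1$. On the rest of the circle $|t|=r$,
$$|1+t|^{2-\tau}|1-t|^\tau\le(1+r)|1+t|\le(1+r)^2e^{-c}.$$
Therefore
$$\frac{2\pi}X[t^{2j}]\Psi_w\ge a^{-1/2}e^{-C\tau mn-Cm\sqrt n}-2\pi e^{-cmn+Cm\sqrt n}.$$
So there are constants $\tau_0,C_2>0$ such that, for large $n$,
$$[t^{2j}]\Psi_w\ge Xe^{-C_2\tau mn-o(mn)}>0\qquad(\tau\le\tau_0).\tag{16}$$

On $|t|=r$, the numbers $|1+t|$ and $|1-t|$ are at most $1+r$, and they cannot both equal it. By compactness there is $c_2>0$ with
$$\big|[t^{2j}]\Psi_w\big|\le Xe^{-c_2mn+o(mn)}\qquad(\tau\ge\tau_0).\tag{17}$$

Fix $0<\tau_1\le\tau_0$ with $C_2\tau_1\le c_2/2$. By (4), the event $\tau\le\tau_1$ has probability at least $c^m=e^{-o(mn)}$. Taking expectations in (16) and (17) gives
$$\frac{A_j}{A_0X}\ge e^{-c_2mn/2-o(mn)}-e^{-c_2mn+o(mn)}>0.\qquad∎$$

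## 7. The central coefficients

For the central coefficients, the saddle point approaches the singularity $t=1$ of $\xi$. We therefore return to (3).

**Claim C.** *There is $\beta_1>0$ such that $[q^j]A(q)>0$ for $(\frac12-\beta_1)mn\le j\le mn/2$ and $n$ large.*

*Proof.* Let $\mu$ be the law of $(1+w)/2$ under $\omega$. Its density on $[0,1]$ is proportional to $x^\alpha(1-x)^\alpha$. By (3) and homogeneity,
$$A(t^2)=2^{1-m}(1+t)^{2mn}R(\lambda),\qquad\lambda=\Big(\frac{1-t}{1+t}\Big)^2,$$
$$R(\lambda)=\int F\big((\lambda+(1-\lambda)x_i)_{i\le m}\big)\,d\mu^m(x).$$
If $\operatorname{Re}t\ge0$, then $|\lambda|\le1$ and so $|R(\lambda)|\le4^m$. Restricting the integral to $[1-\tau,1]^m$ and using (2) and Lemma 2 gives $R(0)\ge(1-\tau)^{mn}c_\tau^m$ for each fixed $\tau\in(0,1)$. Thus
$$R(0)\ge e^{-o(mn)}.\tag{18}$$

**Step 1: separating the small coordinates.** Let $0<\eta\le\frac14$. *All constants in Steps 1 and 2 are independent of $\eta$.* Call a coordinate $x\in[0,1]$ *small* if $x<\eta$.

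For $x\ge\eta$ put
$$x^{(\lambda)}=x,\qquad\varrho(\lambda,x)=(1-\lambda)^{-2\alpha-1}(1-\lambda/x)^\alpha .$$
For $x<\eta$ put
$$x^{(\lambda)}=\lambda+\Big(1-\frac\lambda\eta\Big)x,\qquad\varrho(\lambda,x)=(1-\lambda)^{-2\alpha-1}\Big(1-\frac\lambda\eta\Big)^{\alpha+1}\Big(\frac{1-x^{(\lambda)}}{1-x}\Big)^\alpha .$$
For $|\lambda|\le\eta/2$, the function $\log\varrho$ is holomorphic in $\lambda$ and bounded by $C$. Moreover
$$R(\lambda)=\int F\big((x_i^{(\lambda)})_{i\le m}\big)\prod_i\varrho(\lambda,x_i)\,d\mu^m(x).\tag{19}$$
For real $0\le\lambda\le\eta/2$ this is a change of variables on $[\lambda,\eta]$ and $[\eta,1]$. For complex $\lambda$ it follows by analytic continuation.

Let $U$ be a complex polynomial of degree at most $2n$, and let $\|U\|_I$ be its maximum modulus on a real interval $I$. We use the classical inequalities of Markov and Bernstein (see [1]):
$$\|U'\|_I\le\frac{8n^2}{|I|}\|U\|_I,\qquad\quad|U(z)|\le C^n\|U\|_I\quad\text{if }\operatorname{dist}(z,I)\le|I|.\tag{20}$$
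The first implies that $|U|\ge\|U\|_I/2$ on a subinterval of length $|I|/(16n^2)$.

Define
$$J_\lambda U=\int_0^\eta U(x^{(\lambda)})\varrho(\lambda,x)\,d\mu(x).$$
For real $\lambda_0\in[0,\eta/4]$ and $n\ge2$, the preceding observation and the form of the density of $\mu$ give
$$\mu([0,\eta])\,\|U\|_{[\lambda_0,\eta]}\le n^CJ_{\lambda_0}|U|,\qquad\|U\|_{[1/2,1]}\le n^C\int_{1/2}^1|U|\,d\mu.\tag{21}$$

Let $|\lambda|\le\eta/4$ and $\Delta=|\lambda-\lambda_0|$. For $x<\eta$ we have $|x^{(\lambda)}-x^{(\lambda_0)}|\le\Delta$ and $|\varrho(\lambda,x)-\varrho(\lambda_0,x)|\le C\Delta/\eta$. Taylor's formula and repeated use of Markov's inequality give
$$|U(x^{(\lambda)})-U(x^{(\lambda_0)})|\le\big(e^{Cn^2\Delta/\eta}-1\big)\|U\|_{[\lambda_0,\eta]}.$$
Combine these bounds with (20), (21) and the inequality $D(e^y-1)\le e^{Dy}-1$, valid for $D\ge1$ and $y\ge0$. We obtain a constant $C_3\ge1$ and a number $\kappa=n^C/\eta$ such that
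$$|J_\lambda U|\le C_3^nJ_{\lambda_0}|U|,\qquad|J_\lambda U-J_{\lambda_0}U|\le(e^{\kappa\Delta}-1)J_{\lambda_0}|U|.\tag{22}$$

Now fix a set of $L$ coordinates that are to be small, and fix the values of the other coordinates in $[\eta,1]$. Let $G(\lambda)$ be the result of applying $J_\lambda$ to $F$ in each of the $L$ variables. Apply (22) one variable at a time, using $F\ge0$ on $[0,1]^m$. This gives $G(\lambda_0)\ge0$ and
$$|G(\lambda)|\le C_3^{nL}G(\lambda_0),\qquad|G(\lambda)-G(\lambda_0)|\le(e^{L\kappa\Delta}-1)G(\lambda_0).\tag{23}$$
For the second inequality, expand the tensor power of $J_{\lambda_0}+(J_\lambda-J_{\lambda_0})$.

**Step 2: few coordinates are small.** Put
$$L_0=\sum_{e\ge0:\ n-k+2e<n/100}\binom ke .$$
If $L_0>0$, then $k>0.99n$ and every $e$ in the sum is less than $k/100$. The entropy bound for binomial sums then gives $L_0\le m^{1/10}$. Thus
$$\text{either }L_0=0,\qquad\text{or }\ m>2^{0.99n}\ \text{ and }\ L_0\le m^{1/10}.\tag{24}$$

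Let $\mathcal M$ be a positive measurable function on $[0,1]^m$ that changes by a factor at most $\exp(2\sup|\log\varrho|)$ when one coordinate is changed. Let $Y_L$ be the integral of $\mathcal MF\,d\mu^m$ over the points with exactly $L$ small coordinates. We claim that
$$Y_L\le\vartheta^nY_{L-1}\quad(L>L_0),\qquad\text{where }\vartheta=C_4\,\eta^{1/100}.\tag{25}$$

Take $x\in(0,1]^m$ with $F(x)>0$. At each node, one half has the larger product. Let $e(i)$ be the number of nodes at which the leaf $i$ lies in that half. Exactly $\binom ke$ leaves have $e(i)=e$.

Regard $F$ as a polynomial in its $i$th variable. Each of these $e(i)$ nodes contributes a double root in $(0,x_i)$. So $F$ has at least $n-k+2e(i)$ roots in $[0,x_i]$, counted with multiplicity. If $L>L_0$, some small coordinate $i$ therefore has the following property: *as a polynomial in the $i$th variable, $F$ has at least $n/100$ roots in $[0,\eta]$.* This property depends only on the other coordinates.

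Write such a polynomial as $U=U_1U_2$, where $U_1$ is monic and has exactly the $d\ge n/100$ roots in $[0,\eta]$. Then $|U_1|\le\eta^d$ on $[0,\eta]$ and $|U_1|\ge4^{-d}$ on $[\frac12,1]$. Applying (20) to $U_2$ and then (21) to $U$ gives
$$\int_0^\eta|U|\,d\mu\le C^n(4\eta)^{n/100}\int_{1/2}^1|U|\,d\mu .$$
Moving $x_i$ into $[\frac12,1]$ leaves exactly $L-1$ small coordinates and changes $\mathcal M$ by a bounded factor. Summing over the $m\le2^n$ choices of $i$ proves (25).

**Step 3: the contour integral.** Fix $\eta$ so that $C_3^3\vartheta\le1/16$. Use the notation (15), and put $t=re^z$, so that
$$\lambda(z)=\tanh^2\big((z+\log r)/2\big).$$
Fix $\delta$ and $\beta_1$ so small that $r\ge\frac12$ and, on $|z|<3\delta$,
$$|\lambda(z)|\le\eta/4,\qquad|\lambda'(z)|\le1,\qquad|2mn\phi_r(z)-az^2/2|\le a\delta^2/200 .$$
Note that $\lambda(z)\ge0$ for real $z$. Since $A(t^2)$ is even in $t$, the coefficient $[q^j]A$ is a positive multiple of
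$$\int_{-\pi/2}^{\pi/2}e^{2mn\phi_r(\mathrm iy)}R(\lambda(\mathrm iy))\,dy.\tag{26}$$
The part with $|y|\ge\delta$ has modulus at most $\pi4^me^{-cmn}$. It remains to show that the part with $|y|\le\delta$ is at least $e^{-o(mn)}$.

Insert (19) in this part, and let $T_L$ be the contribution of the points with exactly $L$ small coordinates. Put
$$\varphi_x(z)=2mn\phi_r(z)+\sum_{i:\,x_i\ge\eta}\log\varrho(\lambda(z),x_i),\qquad\mathcal M(x)=\min_{[-\delta,\delta]}e^{\varphi_x}.$$
The sum over $i$ is $O(m)$, so $\varphi_x$ satisfies the hypothesis of Lemma 3 for large $n$. The weight $\mathcal M$ is admissible in Step 2, and $\mathcal M\ge e^{-Cm}$.

Fix the coordinates that are not small. Apply Lemma 3 to $\varphi_x$ and $G(\lambda(z))$, and then integrate over the fixed coordinates. Part (a), together with (23) for $\lambda_0=0$, gives
$$|T_L|\le C_3^{nL}Y_L,$$
where we have assumed $\delta\le\frac14$.

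If $L\le2L_0$, then (24) gives $L\kappa\le\sqrt a/10$ for large $n$. By (23), part (b) therefore applies. Also $G(\lambda_0)\ge C_3^{-nL}G(0)$, again by (23). Hence
$$T_L\ge a^{-1/2}C_3^{-nL}Y_L\ge0\qquad(L\le2L_0).$$

If $L>2L_0$, then (25) gives $Y_L\le\vartheta^{nL/2}Y_{L_0}$. By the choice of $\eta$,
$$|T_L|\le(C_3^3\vartheta)^{nL/2}C_3^{-nL_0}Y_{L_0}\le4^{-nL}C_3^{-nL_0}Y_{L_0}.$$

Now $a^{-1/2}\ge(mn)^{-1/2}\ge2^{-n}$, and (25) gives $\sum_{L>L_0}Y_L\le Y_{L_0}$. It follows that, for large $n$,
$$\sum_LT_L\ge\tfrac12a^{-1/2}C_3^{-nL_0}\sum_{L\le L_0}Y_L\ge\tfrac14a^{-1/2}C_3^{-nL_0}e^{-Cm}R(0).$$
By (18) and (24), the right side is at least $e^{-o(mn)}$. So (26) is positive for large $n$. ∎

**Proof of Theorem 1.** Take $\beta_0$ from Claim A and $\beta_1$ from Claim C. Suppose $j+m-1\le mn/2$. If $j\le(\frac12-\beta_1)mn$, then $A_j>0$ by Claims A and B. Otherwise Claim C applies to the exponent $j+m-1$, and again $A_j>0$. The thresholds on $n$ in the three claims are independent of $k$ and $j$. The theorem follows from (6) and the symmetry $A(q)=q^{mn}A(1/q)$. ∎

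## 8. Hankel total positivity does not give the fourth iterate

The next proposition shows that the number three in Zhu's criterion [13] is optimal, even if all Hankel minors have nonnegative coefficients. McNamara and Sagan [8] observed a similar failure at the fourth step for log-concavity of symmetric functions.

**Proposition 6.** *There is a coefficientwise Hankel totally positive sequence in $\mathbb R[q]$ that is not $4$-$q$-log-convex.*

*Proof.* For $\varepsilon>0$, define
$$\sum_{n\ge0}a_nz^n=\cfrac1{1-\cfrac{\alpha_1z}{1-\cfrac{\alpha_2z}{1-\cdots}}},\qquad(\alpha_1,\alpha_2,\dots)=(q,\varepsilon,1,\varepsilon,1,\varepsilon,\dots).$$
Every Hankel minor of the coefficients of such a continued fraction is a polynomial in the $\alpha_i$ with nonnegative coefficients [9]. So $(a_n)$ is coefficientwise Hankel totally positive.

For $q>0$, contraction of the continued fraction gives $a_n=(J^n)_{11}$. Here $J$ is the symmetric tridiagonal matrix with diagonal $q,1+\varepsilon,1+\varepsilon,\dots$ and off-diagonal $\sqrt{\varepsilon q},\sqrt\varepsilon,\sqrt\varepsilon,\dots$.

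Put $D_s(n)=\det(a_{n-s+1+i+j})_{0\le i,j<s}$. The first columns of $J^0,\dots,J^{s-1}$ form a triangular matrix, so
$$D_s(n)=\varepsilon^{\binom s2}q^{s-1}\det\big((J^{n-s+1})_{ij}\big)_{1\le i,j\le s}=\varepsilon^{\binom s2}\big(q^n+O(\varepsilon)\big).$$
We use the identity from [13, §2.1]:
$$(\mathcal L^3a)_n=D_2(n)\big(D_1(n)^2D_4(n)+D_3(n-1)D_3(n+1)\big).$$
It gives $(\mathcal L^3a)_n=\varepsilon^7(q^{4n}+q^{3n})+O(\varepsilon^8)$. Hence, as a polynomial in $q$ and $\varepsilon$,
$$(\mathcal L^4a)_4=\varepsilon^{14}q^{27}(1-q)^2+O(\varepsilon^{15}).$$
The coefficient of $q^{28}$ is negative for small $\varepsilon>0$. ∎
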